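\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Resolvent estimates in hyperbolic space]{An elementary proof of the Limiting Absorption Principle in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

We give a short proof of the $L^p$--$L^q$ resolvent estimates of Casteras and Mandel for the Helmholtz operator in $\Hy^N$, for all $N\geq 2$ and including the endpoints. The Green's function is dominated by two positive kernels. One is a Euclidean Riesz kernel. The other splits into two factors, after which H\"older's and Minkowski's inequalities suffice. No spectral measure, Kunze--Stein inequality or interpolation theorem is needed. We also deduce their counterexamples to Strichartz estimates and their existence theorems for nonlinear Helmholtz equations.

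\section{Introduction}

This paper concerns the resolvent of
$$
  L:=-\Delta_{\Hy^N}-\rho^2,\qquad \rho:=\frac{N-1}{2},\quad N\geq 2,
$$
near its spectrum $[0,\infty)$, and the nonlinear Helmholtz equation
\begin{equation}\label{eq:NLH}
  Lu-\lambda^2u=\Gamma|u|^{m-2}u\quad\text{in }\Hy^N .
\end{equation}
Casteras and Mandel~\cite{CM} based their study of~\eqref{eq:NLH} on a Limiting Absorption Principle. It rests on the following estimate, see Theorem~2.2~\cite{CM}, for which we give a simpler proof.

\begin{thm}\label{thm:main}
Let $N\geq2$, $\Lambda>0$ and assume
\begin{equation}\label{eq:pq}
  1\leq p<2<q\leq\infty,\qquad \frac1p-\frac1q\leq\frac2N,\qquad
  (p,q)\neq\Big(1,\frac{N}{N-2}\Big),\Big(\frac N2,\infty\Big).
\end{equation}
Then there is $C>0$ such that for all $\zeta\in\C\setminus\R$ with $|\zeta|\leq\Lambda$
$$
  \|(L-\zeta^2)^{-1}f\|_{L^q(\Hy^N)}\leq C\|f\|_{L^p(\Hy^N)}.
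$$
\end{thm}

For $N=2$ both excluded pairs mean $(1,\infty)$. The statement in~\cite{CM} also keeps $\Real\zeta$ away from zero, which we do not need.

Let us review the known proofs. The one in~\cite{CM} follows Huang and Sogge~\cite{HS}. It decomposes a wave representation of the resolvent dyadically, estimates the pieces by the restriction theorem of Chen and Hassell~\cite{CH}, and interpolates. A shorter route combines pointwise bounds for the Green's function with a Kunze--Stein inequality. Chen~\cite{Chen} takes this route for $q=p'$, $N\geq3$ at low frequencies, with the Hardy--Littlewood--Sobolev inequality near the diagonal. Germain and L\'eger~\cite{GL} also treat $q\neq p'$. The inequality they use, Lemma~5.1~\cite{APV}, comes from Herz's convolution theorem~\cite{Herz} by multilinear complex interpolation. Both~\cite{Chen} and~\cite{GL} also obtain high-frequency bounds, which we do not address.

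Our proof keeps the splitting into a local and a global part, but removes the harmonic analysis. In the half space model, with $\bar y$ the reflection of $y$ in the boundary, the global part is bounded by a multiple of
$$
  \frac{(x_Ny_N)^\rho}{|x-\bar y|^{2\rho}}=A(x,y)A(y,x),\qquad
  A(x,y):=\frac{x_N^{\rho-\varepsilon}y_N^{\varepsilon}}{|x-\bar y|^{\rho}} .
$$
For $r>2$ and small $\varepsilon>0$ the $L^r$-norm of $A(\cdot,y)$ is finite and independent of $y$. This settles all $p<2<q$ at once. The pointwise bounds are read off from one integral, whatever the parity of $N$.

The tools themselves are classical. Factoring a kernel in this way is Okikiolu's form of Schur's test~\cite{Ok}, familiar from Bergman-type operators, see e.g.~\cite{Nana}. Testing against powers of $x_N$ goes back to Herz~\cite{Herz}. For integral formulas for the Green's function see~\cite{Mat}, Section~4.2~\cite{Li} and Appendix~C~\cite{KNP}. At $\zeta=0$, Benguria, Frank and Loss~\cite{BFL} compared such an integral with a Euclidean Riesz kernel. Our contribution is to combine these into a proof whose only nontrivial inequality is the Euclidean Hardy--Littlewood--Sobolev inequality.

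\medskip

We then derive the three applications in~\cite{CM}, namely Theorems~1.1--1.3 there. The remaining Theorem~1.4~\cite{CM}, on radial ODEs, does not involve the resolvent and is not considered here.

\begin{thm}\label{thm:Str}
Let $p\in[1,\infty)$ and $q,r\in[1,\infty]$. If
$\|e^{-it\Delta_{\Hy^N}}\psi_0\|_{L^p(\R;L^q(\Hy^N))}\leq C\|\psi_0\|_{L^r(\Hy^N)}$
for all $\psi_0\in C_0^\infty(\Hy^N)$, then $r\leq2$.
\end{thm}

\begin{thm}\label{thm:small}
Let $\lambda>0$, $m>2$ and $\Gamma\in L^\infty(\Hy^N)$. For small $|t|$ there are pairwise distinct solutions $u_t$ of~\eqref{eq:NLH} with $\|u_t\|_{W^{2,r}(\Hy^N)}\leq C_r|t|$ for all $r\in(2,\infty)$.
\end{thm}

\begin{thm}\label{thm:large}
Let $\lambda>0$, $2<m<\frac{2N}{N-2}$ and $0\leq\Gamma\in L^\infty(\Hy^N)$, $\Gamma\not\equiv0$.
\begin{itemize}
\item[(i)] If $\Gamma$ has a limit $\Gamma_0$ at infinity and $\Gamma\geq\Gamma_0$, then~\eqref{eq:NLH} has a nontrivial solution.
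\item[(ii)] If $\Gamma$ tends to zero at infinity, it has a sequence of solutions that is unbounded in $L^m(\Hy^N)$.
\item[(iii)] If $\Gamma$ is radial about some point, it has such a sequence of radial solutions.
\end{itemize}
These solutions belong to $W^{2,r}(\Hy^N)$ for all $r\in(2,\infty)$.
\end{thm}

Section~\ref{sec:res} contains the whole proof of Theorem~\ref{thm:main} and the Limiting Absorption Principle. Each later section proves one application. We work in $\Hy^N=\{x\in\R^N:x_N>0\}$ with $dV=x_N^{-N}dx$, distance $d$ and a fixed origin $o$, and we write $\|\cdot\|_r$ for the norm of $L^r(\Hy^N)$. We put
$$
  \sigma=\sigma(x,y):=\sinh^2\frac{d(x,y)}2=\frac{|x-y|^2}{4x_Ny_N},
  \qquad\text{so that}\quad 1+\sigma=\frac{|x-\bar y|^2}{4x_Ny_N}.
$$
For a function $g$ of $\sigma$ we set $g*f(x):=\int g(\sigma(x,y))f(y)\,dV(y)$, and $\|g\|_r$ means $\|g(\sigma(\cdot,o))\|_r$. The constant $C$ may vary between occurrences.

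\section{Resolvent estimates}\label{sec:res}

For $\Imag\zeta\geq0$ put $\nu:=-i\zeta$ and $s:=\rho+\nu$, so that $\Real\nu\geq0$. Define
\begin{equation}\label{eq:G}
  G_\zeta(\sigma):=c_\nu\int_0^1\frac{(\tau(1-\tau))^{\nu-\frac12}}{(\sigma+\tau)^{s}}\,d\tau,
  \qquad \frac1{c_\nu}:=2^{N-1}|S^{N-1}|\,s\,B\big(\nu+\tfrac12,\tfrac N2\big).
\end{equation}
Here $B$ is the Beta function, so $c_\nu$ is continuous and nonzero for $\Real\nu\geq0$. The two comparison kernels are
$$
  k_a(\sigma):=\sigma^{-a/2}\,1_{\{\sigma\leq1\}},\qquad k_\infty(\sigma):=(1+\sigma)^{-\rho}.
$$
Note that $\|k_a\|_r<\infty$ if $ar<N$, and $\|k_\infty\|_r<\infty$ if $r>2$.

\begin{prop}\label{prop:G}
Let $a>0$ and $a\geq N-2$. Then
\begin{equation}\label{eq:dom}
  |G_\zeta|\leq C(k_a+k_\infty)\qquad\text{uniformly for }\Imag\zeta\geq0,\ |\zeta|\leq\Lambda.
\end{equation}
Moreover $(L-\zeta^2)G_\zeta(\sigma(\cdot,y))=\delta_y$. If $\Imag\zeta>0$, then $(L-\zeta^2)^{-1}f=G_\zeta*f$ for $f\in C_0^\infty(\Hy^N)$.
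\end{prop}

\begin{proof}
Write $\theta:=\tau(1-\tau)$ and $w:=\sigma+\tau$. Since $\theta\leq w$, we have $|(\theta/w)^\nu|\leq1$ and thus
$$
  |G_\zeta(\sigma)|\leq C\int_0^1\theta^{-1/2}w^{-\rho}\,d\tau.
$$
For $\sigma\geq1$ this is at most $C\sigma^{-\rho}$. For $\sigma\leq1$ the range $\tau\geq\frac12$ contributes $O(1)$. On the remaining range we use $w\leq2$ and $2\rho\leq a+1$ and get the bound
$$
  C\int_0^\infty\tau^{-1/2}(\sigma+\tau)^{-(a+1)/2}\,d\tau=C\sigma^{-a/2}.
$$
This proves~\eqref{eq:dom}.

On functions of $\sigma$ the Laplacian is $\sigma(1+\sigma)\partial_\sigma^2+\frac N2(1+2\sigma)\partial_\sigma$. Inserting $\sigma(1+\sigma)=w^2+(1-2\tau)w-\theta$ and $1+2\sigma=2w+(1-2\tau)$, we find
$$
  (L-\zeta^2)w^{-s}=-s\,w^{-s-2}\big[(\nu+\tfrac12)(1-2\tau)w-(s+1)\theta\big]
  =-s\,\theta^{\frac12-\nu}\,\partial_\tau\big(\theta^{\nu+\frac12}w^{-s-1}\big).
$$
Multiplying by $\theta^{\nu-1/2}$ and integrating gives $(L-\zeta^2)G_\zeta=0$ for $\sigma>0$. In the integral for $G_\zeta'$ the range $\tau\geq\frac12$ again contributes $O(1)$. On the remaining range, the substitution $\tau=\sigma t$ and dominated convergence give
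\begin{equation}\label{eq:flux}
  \lim_{\sigma\to0}\sigma^{N/2}G_\zeta'(\sigma)
  =-c_\nu s\int_0^\infty\frac{t^{\nu-1/2}}{(1+t)^{s+1}}\,dt=-\frac1{2^{N-1}|S^{N-1}|}.
\end{equation}
So the flux of $\nabla G_\zeta$ through a small sphere, which equals $2^{N-1}|S^{N-1}|(\sigma(1+\sigma))^{N/2}G_\zeta'(\sigma)$, tends to $-1$. Also $G_\zeta=o(d^{1-N})$ as $d\to0$ by~\eqref{eq:dom}. Green's formula yields $(L-\zeta^2)G_\zeta=\delta_y$.

Finally, let $\Imag\zeta>0$ and $f\in C_0^\infty(\Hy^N)$. By~\eqref{eq:G} we have $G_\zeta=O(\sigma^{-\rho-\Imag\zeta})$ at infinity, so $G_\zeta*f$ is an $L^2$-solution of $(L-\zeta^2)u=f$. As $L$ is essentially selfadjoint on $C_0^\infty(\Hy^N)$, it equals $(L-\zeta^2)^{-1}f$.
\end{proof}

The next estimate replaces the Kunze--Stein inequality.

\begin{prop}\label{prop:far}
If $1\leq p<2<q\leq\infty$, then $\|k_\infty*f\|_q\leq C\|f\|_p$.
\end{prop}

\begin{proof}
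Choose $\varepsilon\in(0,\rho)$ such that $(\rho-\varepsilon)r>2\rho$ for $r\in\{p',q\}$. With $A(x,y)=x_N^{\rho-\varepsilon}y_N^\varepsilon|x-\bar y|^{-\rho}$ we have
$$
  k_\infty(\sigma(x,y))=4^\rho A(x,y)A(y,x).
$$
Dilations and horizontal translations preserve $A$ and $dV$. Hence $M_r:=\|A(\cdot,y)\|_r$ does not depend on $y$. Clearly $M_\infty\leq1$. For finite $r\in\{p',q\}$ we take $y=(0,\ldots,0,1)$ and integrate out the $N-1=2\rho$ horizontal variables:
$$
  M_r^r=C\int_0^\infty t^{(\rho-\varepsilon)r-2\rho-1}(1+t)^{2\rho-\rho r}\,dt<\infty .
$$
H\"older's inequality gives $|k_\infty*f(x)|\leq4^\rho M_{p'}\|A(x,\cdot)f\|_p$. Since $q\geq p$, Minkowski's integral inequality gives
$$
  \|k_\infty*f\|_q\leq4^\rho M_{p'}\Big(\int\|A(\cdot,y)\|_q^p\,|f(y)|^p\,dV(y)\Big)^{1/p}
  =4^\rho M_{p'}M_q\|f\|_p. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\zeta$ by $-\zeta$, we may assume $\Imag\zeta>0$. By the two propositions and density, it suffices to show $\|k_b*f\|_q\leq C\|f\|_p$ for one $b>0$ with $b\geq N-2$. Put $a:=N/p'+N/q$. Then~\eqref{eq:pq} implies $0<a<N$ and $a\geq N-2$.

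If $p=1$ or $q=\infty$, then $a=N/r$ with $r=q$ or $r=p'$, respectively. The pairs excluded in~\eqref{eq:pq} are those with $a=N-2$. So we may pick $b\in(N-2,a)$. Then $\|k_b\|_r<\infty$, and Minkowski's or H\"older's inequality applies.

Otherwise take $b=a$ and $F(y):=y_N^{-N/p}|f(y)|$, extended by zero to $\R^N$. If $\sigma\leq1$, then $\frac16\leq x_N/y_N\leq6$. Hence
$$
  x_N^{-N/q}|k_a*f(x)|
  \leq2^a\int_{\{\sigma\leq1\}}\Big(\frac{x_N}{y_N}\Big)^{\frac a2-\frac Nq}\frac{F(y)}{|x-y|^a}\,dy
  \leq C\int_{\R^N}\frac{F(y)}{|x-y|^a}\,dy.
$$
The Hardy--Littlewood--Sobolev inequality, Theorem~4.3~\cite{LL}, says that convolution with $|x|^{-a}$ is bounded from $L^p(\R^N)$ to $L^q(\R^N)$ when $1<p<q<\infty$ and $a=N/p'+N/q$. Taking $L^q(dx)$-norms, we get $\|k_a*f\|_q\leq C\|F\|_{L^p(\R^N)}=C\|f\|_p$.
\end{proof}

The Limiting Absorption Principle follows at once.

\begin{cor}\label{cor:LAP}
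Assume~\eqref{eq:pq}, $\lambda>0$ and $f\in L^p(\Hy^N)$. Then $(L-\zeta^2)^{-1}f\to G_\lambda*f$ in $L^q(\Hy^N)$ as $\zeta\to\lambda$, $\Imag\zeta>0$. The operators $\cR f:=(\Real G_\lambda)*f$ and $\mathcal Ef:=(\Imag G_\lambda)*f$ are bounded from $L^p(\Hy^N)$ to $L^q(\Hy^N)$, and $(L-\lambda^2)\cR f=f$, $(L-\lambda^2)\mathcal Ef=0$.
\end{cor}

\begin{proof}
We have $G_\zeta\to G_\lambda$ pointwise, with majorant $C(k_b+k_\infty)$ for $b$ as above. For $q<\infty$ we use dominated convergence twice, as $(k_b+k_\infty)*|f|\in L^q$. For $q=\infty$ the majorant lies in $L^{p'}$, so $\|G_\zeta-G_\lambda\|_{p'}\to0$. The equations are the real and imaginary parts of $(L-\lambda^2)G_\lambda=\delta_y$.
\end{proof}

We record two facts for the applications. First, \eqref{eq:G} shows that $\sigma^{\rho-i\lambda}G_\lambda(\sigma)$ has a nonzero limit as $\sigma\to\infty$. So $\Real G_\lambda$ and $\Imag G_\lambda$ change sign for arbitrarily large $\sigma$. In particular $h:=\Imag G_\lambda(\sigma(\cdot,o))$ is a nontrivial solution of $Lh=\lambda^2h$. It is smooth by elliptic regularity, and~\eqref{eq:G} gives
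\begin{equation}\label{eq:h}
  |h|+|\nabla h|\leq Ce^{-\rho d(\cdot,o)},\qquad\text{hence } h\in L^r(\Hy^N)\text{ for all }r\in(2,\infty].
\end{equation}
Second, $\|k_{N-1}\|_1<\infty$. So~\eqref{eq:dom} and Proposition~\ref{prop:far} imply
\begin{equation}\label{eq:Rr}
  \|\cR f\|_r\leq C(\|f\|_r+\|f\|_{m'})\qquad(m>2,\ 2<r\leq\infty).
\end{equation}

\section{Proof of Theorem~\ref{thm:Str}}

As in~\cite{CM}, the obstruction is a standing wave. We truncate it in order to have test functions as data. Let $r>2$ and $h_n:=\chi(d(\cdot,o)/n)h$, where $0\leq\chi\leq1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\|h_n\|_r\leq\|h\|_r<\infty$.

By~\eqref{eq:h}, the function $(L-\lambda^2)h_n$ is $O(n^{-1}e^{-\rho d})$, and it is supported in $\{n\leq d\leq2n\}$. So its $L^2$-norm is $O(n^{-1/2})$, and Duhamel's formula gives
$$
  \|e^{itL}h_n-e^{it\lambda^2}h_n\|_2\leq C|t|n^{-1/2}.
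$$
Hence $|e^{-it\Delta_{\Hy^N}}h_n|=|e^{itL}h_n|\to|h|$ in $L^1_{loc}$ for each $t$. Thus $\liminf_n\|e^{itL}h_n\|_q\geq c$ with $c>0$ independent of $t$. Since $p<\infty$, Fatou's lemma shows that the $L^p(\R;L^q)$-norms tend to infinity. \qed

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

We use the fixed point scheme of~\cite{Gu,Man,CM}, in a space where the nonlinearity needs no truncation. Let $X:=L^m\cap L^\infty$ and $F(u):=\Gamma|u|^{m-2}u$. By H\"older's inequality and~\eqref{eq:Rr} with $r=m,\infty$,
$$
  \|\cR(F(u)-F(v))\|_X\leq C\|F(u)-F(v)\|_{L^{m'}\cap L^\infty}
  \leq C(\|u\|_X+\|v\|_X)^{m-2}\|u-v\|_X.
$$
So for small $|t|$ the map $u\mapsto th+\cR F(u)$ is a contraction of the ball $\|u\|_X\leq2|t|\,\|h\|_X$ into itself. Its fixed point $u_t$ solves~\eqref{eq:NLH}. It determines $t$, because $th=u_t-\cR F(u_t)$.

By~\eqref{eq:h}, \eqref{eq:Rr} and the equation, $\|u_t\|_r+\|\Delta_{\Hy^N}u_t\|_r\leq C_r|t|$ for all $r>2$. The interior $W^{2,r}$-estimate holds with the same constant on all unit balls, as they are isometric. Integrating its $r$-th power over the centers gives $\|u_t\|_{W^{2,r}}\leq C_r|t|$. \qed

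\section{Proof of Theorem~\ref{thm:large}}

Like~\cite{CM}, we use the dual formulation of Ev\'equoz and Weth~\cite{EW}, but we work on the unit sphere. Let $E$ be the real space $L^{m'}(\Hy^N)$ in cases (i), (ii). In case (iii) let $E$ be its radial subspace, with $o$ the center of symmetry. Let $S$ be the unit sphere of $E$ and put
$$
  G:=\Real G_\lambda,\qquad K:=\Gamma^{1/m}\cR\,\Gamma^{1/m}:L^{m'}\to L^m,\qquad Q(v):=\int vKv\,dV .
$$
A critical point $v$ of $Q|_S$ at a level $c>0$ satisfies $Kv=c|v|^{m'-2}v$. Then $u:=c^{-\frac{m-1}{m-2}}\cR(\Gamma^{1/m}v)\in L^m$ satisfies
\begin{equation}\label{eq:dual}
  u=\cR F(u),\qquad \|\Gamma^{1/m}u\|_m=c^{-\frac1{m-2}}.
\end{equation}
Such a $u$ is bounded. Indeed, fix $\delta>0$ with $\frac{m-2}m+\delta<\frac2N$, and suppose $u\in L^r$ with $r\geq m$. Then $F(u)\in L^{m'}\cap L^{r/(m-1)}$. Proposition~\ref{prop:far} and Young's inequality for $k_b$, with $b$ close to $N-2$, give $u\in L^{\tilde r}$ for $1/\tilde r=(1/r-\delta)_+$. Finitely many steps give $u\in X$, and the $W^{2,r}$-regularity follows as in Section~\ref{sec:small}. So it remains to find critical points at positive levels.

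\begin{prop}\label{prop:cpt}
Let $(v_n)$ be bounded in $L^{m'}$. If $v_n\rightharpoonup0$, then $\cR v_n\to0$ in $L^m_{loc}$. If $v_n\circ\phi_n\rightharpoonup0$ for every sequence of isometries $\phi_n$, then $\cR v_n\to0$ in $L^m$.
\end{prop}

\begin{proof}
Convolution with $G1_{[1/j,j]}$ tends to $\cR$ in operator norm as $j\to\infty$. For $\sigma<1/j$ this follows from Young's inequality, as $G$ is locally in $L^{m/2}$. For $\sigma>j$ we repeat the proof of Proposition~\ref{prop:far} with $A1_{\{\sigma>j\}}$, whose constant $M_m$ tends to zero.

So we may replace $G$ by a bounded kernel $g$ with compact support. Then $g*v_n$ is bounded in $L^{m'}\cap L^\infty$. In the first case it tends to zero pointwise. In the second case it does so uniformly, because $g*v_n(\phi_n(o))=g*(v_n\circ\phi_n)(o)$. Both claims follow.
\end{proof}

\begin{prop}\label{prop:pos}
The form $Q$ is positive definite on subspaces of $E$ of arbitrarily large dimension.
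\end{prop}

\begin{proof}
Fix $\eta>0$ such that $\Omega:=\{\Gamma>\eta\}$ has positive measure. For bounded, compactly supported $w$ vanishing outside $\Omega$ we have $Q(\Gamma^{-1/m}w)=\int w\cR w$.

In cases (i), (ii), take distinct density points $x_1,\ldots,x_l$ of $\Omega$. Let $w_1,\ldots,w_l$ be such functions, nonnegative, of integral one, and supported in small balls around these points. By~\eqref{eq:flux}, $G(\sigma)\to+\infty$ as $\sigma\to0$. So as the balls shrink, the diagonal entries of $(\int w_i\cR w_j)_{i,j}$ tend to $+\infty$, while the others stay bounded.

In case (iii), take a ball $D$ about $o$ that meets $\Omega$ in positive measure, with $G(\sigma(\cdot,o))=0$ on $\partial D$. Let $w$ be radial with compact support in $D$. By the mean value property for the Helmholtz equation, $u:=\cR w$ is a multiple of $G(\sigma(\cdot,o))$ near $\partial D$. So $u$ vanishes on $\partial D$, and
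$$
  \int w\cR w=\int_D\big(|\nabla u|^2-(\rho^2+\lambda^2)u^2\big).
$$
This is positive if $w\neq0$ and $u$ is orthogonal to the Dirichlet eigenfunctions of $D$ with eigenvalue at most $\rho^2+\lambda^2$. These are finitely many linear conditions on $w$.
\end{proof}

\noindent\textbf{\textit{Proof of (i):}} We have $M:=\sup_SQ>0$. Ekeland's principle gives $v_n\in S$ with
\begin{equation}\label{eq:PS}
  Kv_n-M|v_n|^{m'-2}v_n\to0\quad\text{in }L^m,
\end{equation}
and we may assume $v_n\rightharpoonup v$. By Proposition~\ref{prop:cpt}, $Kv_n\to Kv$ in $L^m_{loc}$. So $v_n\to v$ in $L^{m'}_{loc}$ and $Kv=M|v|^{m'-2}v$. If $v\neq0$, we normalize $v$ and are done.

Suppose $v=0$ and put $K_0:=\Gamma_0^{2/m}\cR$, $\beta:=\Gamma^{1/m}-\Gamma_0^{1/m}$. Since $\beta$ vanishes at infinity, $\beta\cR$ is compact by Proposition~\ref{prop:cpt}. So are its adjoint $\cR\beta$ and $K-K_0=\beta\cR\Gamma^{1/m}+\Gamma_0^{1/m}\cR\beta$. Hence~\eqref{eq:PS} holds for $K_0$. In particular $\Gamma_0>0$ and $\cR v_n\not\to0$.

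By Proposition~\ref{prop:cpt} there are isometries with $v_n\circ\phi_n\rightharpoonup w\neq0$ along a subsequence. As $K_0$ commutes with isometries, the argument above gives $K_0w=M|w|^{m'-2}w$. The function $z:=(\Gamma_0/\Gamma)^{1/m}w$ satisfies $0<\|z\|_{m'}\leq\|w\|_{m'}\leq1$ and
$$
  Q(z)=\int wK_0w\,dV=M\|w\|_{m'}^{m'}\geq M\|z\|_{m'}^2 .
$$
So $z/\|z\|_{m'}$ maximizes $Q$ on $S$. \qed

\medskip

\noindent\textbf{\textit{Proof of (ii) and (iii):}} Proposition~\ref{prop:cpt} shows that $K$ is compact on $E$. In case (ii) this is immediate. In case (iii), let $w_n\rightharpoonup0$ be radial and let $\phi_n$ be isometries. If $\phi_n(o)$ stays bounded, the $\phi_n$ form a precompact family, so $w_n\circ\phi_n\rightharpoonup0$. If $\phi_n(o)\to\infty$, a ball of fixed radius about $\phi_n(o)$ has more and more disjoint rotated copies, so $w_n\circ\phi_n\to0$ in $L^{m'}_{loc}$. Passing to subsequences, we see that Proposition~\ref{prop:cpt} applies. Compactness of $K$ implies that $Q|_S$ satisfies the Palais--Smale condition at positive levels.

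We use the Ljusternik--Schnirelmann theorem, see Corollary~4.1~\cite{Sz} and its proof. It concerns an even $C^1$ functional $Q$, bounded above, on a closed symmetric $C^1$ submanifold $S\not\ni0$ of a Banach space. It states that
$$
  c_j:=\sup\big\{\min_YQ:\ Y\subset S\text{ compact, symmetric, of genus}\geq j\big\}
$$
is a critical value, provided such sets exist and the Palais--Smale condition holds at $c_1,\ldots,c_j$. By Proposition~\ref{prop:pos} every $c_j$ is positive, hence critical.

Given $\eta>0$, let $\varphi_1,\ldots,\varphi_l$ be an $\eta$-net of $K(S)$ in $L^m$. Each $Y$ of genus greater than $l$ contains some $v$ with $\int v\varphi_i=0$ for all $i$, and then $Q(v)\leq\eta$. Thus $c_j\to0$. By~\eqref{eq:dual} the corresponding solutions are unbounded in $L^m$. \qed

\end{document}
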